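\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\codim}{codim}

\title{Ideals generated by powers of general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 14N07, 05E40}
\keywords{Hilbert functions, powers of forms, Nicklasson's conjecture}

\begin{document}

\begin{abstract}
Let $g_1,\dots,g_r$ be general forms of degree $d\geq2$ in $n$ variables, and let $k\geq2$. Nicklasson conjectured that $(g_1^k,\dots,g_r^k)$ has the same Hilbert function as an ideal of $r$ general forms of degree $kd$. We prove this in all degrees up to $(k+1-o(1))d$ as $d\to\infty$, uniformly in $n$, $k$ and $r$, and we give explicit ranges valid for every $d$. We deduce that the conjecture holds in all degrees when $r\geq\binom{(k+1)(n-1)}{n-1}$.
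\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[x_1,\dots,x_n]=\oplus_{j\geq0}R_j$, with $n\geq2$, and set $N_j=\dim R_j$. Many questions on the decomposition of forms come down to computing the Hilbert function of an ideal whose generators are general among the forms of some prescribed shape (see the survey \cite{FLOS}).

When there is no restriction on the shape, Fr\"oberg's conjecture \cite{Fr} predicts that the quotient of $R$ by $r$ general forms of degree $D$ has Hilbert series
\begin{equation}\label{eq:froberg}
\left[\frac{(1-T^D)^r}{(1-T)^n}\right],
\end{equation}
where the brackets delete the first non-positive coefficient and all later ones. Powers of general linear forms do not always have this series. Nicklasson \cite{Ni} conjectured that the exceptions disappear as soon as the forms are not linear: {\it if $g_1,\dots,g_r$ are general forms of degree $d\geq2$, then $R/(g_1^k,\dots,g_r^k)$ has the series \eqref{eq:froberg} with $D=kd$.} For $k=1$ this is Fr\"oberg's conjecture again, and we assume $k\geq2$ throughout.

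We study the conjecture one degree at a time. If $I=(g_1^k,\dots,g_r^k)$ and $e\geq0$, then $I_{kd+e}=g_1^kR_e+\dots+g_r^kR_e$, so that
\begin{equation}\label{eq:expected}
\dim I_{kd+e}\leq\min\{rN_e,\,N_{kd+e}\}.
\end{equation}

\begin{defn}
For fixed $n$, the triple $(k,d,e)$ has {\it maximal rank} if equality holds in \eqref{eq:expected} for every $r$ and for general $g_1,\dots,g_r\in R_d$.
\end{defn}

For $e<kd$ there are no Koszul syzygies, and maximal rank is exactly what Nicklasson's conjecture asserts in degree $kd+e$.

\begin{rem}\label{known}
$i)$ One may specialize the $g_i$ to powers of linear forms. This proves the conjecture for $n=2$ (see \cite{GS}) and for $r\leq n+1$ (see \cite{St}). By the theorems of Alexander and Hirschowitz on fat points, it also gives maximal rank for $e=1$ \cite{AH95}, and for fixed $n$ and $e$ when $kd$ is large enough \cite{AH00}.

$ii)$ Nenashev \cite{Ne} proved that equality holds in \eqref{eq:expected} whenever
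$$\left|\,r-N_{kd+e}/N_e\,\right|\geq N_e .$$
His theorem applies to any class of forms stable under changes of coordinates, and was extended to unequal degrees in \cite{BC}. If $n$ and $k$ are fixed and $e$ is proportional to $d$, then $N_{kd+e}/N_e$ is bounded while $N_e$ is not, so the values of $r$ near the critical one are far outside this range.

$iii)$ Dinh and H\`a \cite{DH} obtained further ranges of degrees by reduction to positive characteristic. For $n=3$ and $k$ a prime power, they confine any failure of the conjecture to $2k-2$ consecutive degrees.

$iv)$ The space $g^kR_d$ is tangent at $g^{k+1}$ to the cone of $(k+1)^{st}$ powers. By Terracini's Lemma, maximal rank for $e=d$ says that no secant variety of this variety of powers is defective. It contains Ottaviani's conjecture on sums of powers of forms \cite[Conjecture 1.2]{LORS}, whose ternary case is proved in \cite{DH}.

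$v)$ For general forms of degree $D$, the series \eqref{eq:froberg} is correct in degree $D+1$ by Hochster and Laksov \cite{HL}. Boij, Dannetun and Lundqvist \cite{BDL} treated degree $D+2$ for $D>2$, and all degrees below $2D$ when $n$ is large with respect to $D$. These proofs use the fact that a syzygy imposes {\it linear} conditions on the generators, which is not true of the $g_i$.
\end{rem}

The problem has a dual formulation. A linear functional $h$ on $R_{kd+e}$ vanishes on $I_{kd+e}$ precisely when all the $g_i$ belong to the cone
$$Z(h)=\{g\in R_d\ |\ h(g^kR_e)=0\}.$$
Thus one wants to show that if $h$ moves in a large family, then $Z(h)$ has large codimension. We do this for most of the values $e<d$, that is, for most of the degrees that lie before the one in Remark \ref{known} $iv)$. For $n\geq4$ we know of no earlier result, valid for all $r$, in which $e$ is proportional to $d$.

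In Section 2 we attach a set of monomials to a family of functionals, and use resultants to reduce maximal rank to an inequality about such sets. In Section 3 we prove this inequality, and hence maximal rank, for $e\leq d-n+1$.

In the fourth section we remove the dependence on the number of variables. We obtain maximal rank for $e\leq d/8$ and then, for any $\varepsilon>0$, for $e\leq(1-\varepsilon)d$ as soon as $d$ exceeds a bound that depends only on $\varepsilon$.

In the last section we deduce Nicklasson's conjecture, in all degrees, when the number of generators is above an explicit bound independent of $d$. We do not prove the conjecture for all $r$.

\section{Preliminaries}

From now on $m=n-1$ and $t=kd+e$. Let $\M_j$ be the set of monomials of degree $j$, and let $<$ be the lexicographic order with $x_1>\dots>x_n$. For a monomial $w$, let $\sigma_i(w)$ be its degree in $x_1,\dots,x_i$, and put $\sigma(w)=(\sigma_1(w),\dots,\sigma_m(w))$. Then $\sigma(ww')=\sigma(w)+\sigma(w')$, and $\sigma$ identifies $\M_j$ with
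$$\mathcal P(j,m)=\{a\in\mathbb Z^m\ |\ 0\leq a_1\leq\dots\leq a_m\leq j\}.$$
Inequalities between vectors are meant componentwise.

For $w,w'\in\M_j$ we write $w\preceq w'$ if $\sigma(w)\leq\sigma(w')$. This is the Borel order: it says that $w'$ is obtained from $w$ by a sequence of moves $w\mapsto wx_i/x_{i+1}$. A subset $\B\subseteq\M_j$ is a {\it lower set} if $w\preceq w'$ and $w'\in\B$ imply $w\in\B$.

\begin{defn}
Let $\B\subseteq\M_t$.

$i)$ A {\it chain of length $z$} in $\B$ consists of monomials $u_1<\dots<u_z$ of degree $e$ and $v_1<\dots<v_z$ of degree $d$ such that $u_iv_i^k\in\B$ for all $i$. We denote by $\ell(\B)$ the greatest length of a chain.

$ii)$ The triple $(k,d,e)$ is {\it admissible} if every lower set $\B\subseteq\M_t$ satisfies
$$\frac{\ell(\B)}{N_e}\geq\frac{|\B|}{N_t}.$$
\end{defn}

A non-empty lower set contains $x_n^t$, so it has $\ell(\B)\geq1$. In particular $(k,d,0)$ is always admissible.

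Let $Y\subseteq R_t^*$ be an irreducible closed subvariety. For $w\in\M_t$, let $h_w\in\CC[Y]$ be the coordinate function $h\mapsto h(w)$, and let $F_w$ be the subfield of $\CC(Y)$ generated over $\CC$ by the $h_{w'}$ with $w'<w$. Set
$$\B(Y)=\{w\in\M_t\ |\ h_w\hbox{ is transcendental over }F_w\}.$$
The corresponding coordinates form a transcendence basis of $\CC(Y)$, so $|\B(Y)|=\dim Y$. The next lemma is a version of Galligo's theorem on generic initial ideals \cite{Ga}.

\begin{lem}\label{borel}
If $Y$ is stable under $GL_n$, then $\B(Y)$ is a lower set.
\end{lem}

\begin{proof}
Let $w\notin\B(Y)$ be divisible by $x_{i+1}$ and put $w^+=wx_i/x_{i+1}$. We have to show that $w^+\notin\B(Y)$.

Since $Y$ is stable, the operator $x_i\,\partial/\partial x_{i+1}$ induces a derivation $\partial$ of $\CC(Y)$. It sends $h_{w'}$ to $c\,h_{w'x_i/x_{i+1}}$, where $c$ is the exponent of $x_{i+1}$ in $w'$ (and to $0$ if $c=0$). If $w'<w$ and $c>0$, then $w'x_i/x_{i+1}<w^+$. Also $w<w^+$. Hence $F_{w^+}$ contains $F_w$, $\partial(F_w)$ and $h_w$.

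Let $P$ be the minimal polynomial of $h_w$ over $F_w$. Applying $\partial$ to $P(h_w)=0$ and dividing by $P'(h_w)\neq0$, we find that $\partial h_w\in F_{w^+}$. As $\partial h_w$ is a non-zero constant times $h_{w^+}$, we get $h_{w^+}\in F_{w^+}$.
\end{proof}

It is well known that the diagonal terms of minors bound the dimensions of determinantal varieties (see \cite{Stu}, and \cite{Co} for Hankel matrices). The equations of $Z(h)$ have degree $k$, and we use resultants in the place of minors.

\begin{prop}\label{resultant}
For a general $h\in Y$ we have $\codim Z(h)\geq\ell(\B(Y))$.
\end{prop}

\begin{proof}
Let $u_1<\dots<u_z$, $v_1<\dots<v_z$ be a chain in $\B(Y)$. For $1\leq i\leq j\leq z$ consider
$$P_{i,j}=h\big(u_i\,(y_1v_1+\dots+y_jv_j)^k\big),$$
a form of degree $k$ in $y_1,\dots,y_j$ with coefficients in $\CC[Y]$. Let $\rho_j\in\CC[Y]$ be the resultant of $P_{1,j},\dots,P_{j,j}$. Recall that the resultant of $j$ forms in $j$ variables is homogeneous in the coefficients of each form, and vanishes exactly when the forms have a non-trivial common zero over the algebraic closure \cite[Chapter 3]{CLO}.

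We show by induction that $\rho_j\neq0$. Put $w=u_jv_j^k$. For $j=1$ we have $\rho_1=h_w\neq0$. Let $j>1$. Every product $u_iv_{l_1}\cdots v_{l_k}$ with indices at most $j$ is smaller than $w$, unless all its indices are equal to $j$. Therefore
$$P_{1,j},\ \dots,\ P_{j-1,j}\quad\hbox{and}\quad P_{j,j}-h_wy_j^k$$
have their coefficients in $F_w$. So $\rho_j$ is a polynomial in $h_w$ over $F_w$ and, by homogeneity, its top coefficient is the resultant of $P_{1,j},\dots,P_{j-1,j},y_j^k$. A common zero of these forms has $y_j=0$ and is a common zero of the $P_{i,j-1}$, hence is trivial by induction. The top coefficient is thus non-zero. Since $h_w$ is transcendental over $F_w$, we get $\rho_j\neq0$.

If $h\in Y$ and $\rho_z(h)\neq0$, then the cone $Z(h)$ meets the span of $v_1,\dots,v_z$ only at the origin. It follows that $\codim Z(h)\geq z$.
\end{proof}

As in \cite{HL}, we now count the dimension of an incidence variety, but ours is made of functionals rather than syzygies. The argument allows the degrees and the exponents to vary.

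\begin{prop}\label{reduction}
Let $(k_i,d_i,e_i)$, $1\leq i\leq r$, be admissible triples with $k_id_i+e_i=t$ for all $i$. If the $g_i\in R_{d_i}$ are general, then
$$\dim\,(g_1^{k_1},\dots,g_r^{k_r})_t=\min\{N_{e_1}+\dots+N_{e_r},\,N_t\}.$$
In particular, an admissible triple has maximal rank.
\end{prop}

\begin{proof}
Put $V=R_{d_1}\times\dots\times R_{d_r}$ and $E=\sum N_{e_i}$. Let $U\subseteq V$ be the open set on which the codimension of $I_t=(g_1^{k_1},\dots,g_r^{k_r})_t$ in $R_t$ takes its least value $c$. We may assume $c>0$, and we must then show that $c\leq N_t-E$.

The set
$$X=\{(g,h)\in U\times R_t^*\ |\ h(I_t)=0\}$$
is a vector bundle of rank $c$ over $U$. The closure $Y$ of its image in $R_t^*$ is irreducible and stable under $GL_n$. Write $\dim Y=\theta N_t$, with $0\leq\theta\leq1$.

The fibre of $X$ over $h$ lies in $Z_1(h)\times\dots\times Z_r(h)$, where $Z_i(h)$ is the cone attached to the $i^{th}$ triple. By Lemma \ref{borel}, Proposition \ref{resultant} and admissibility, $\codim Z_i(h)\geq\theta N_{e_i}$ for a general $h\in Y$. Hence
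$$\dim V+c=\dim X\leq\theta N_t+\dim V-\theta E,$$
that is, $c\leq\theta(N_t-E)$. As $c>0$, this forces $N_t-E>0$, and so $c\leq N_t-E$.
\end{proof}

\section{The Case of Few Variables}

When $d$ is large compared with $n$, it is enough to use one fixed family of chains.

\begin{thm}\label{few}
If $e\leq d-n+1$, then $(k,d,e)$ is admissible, and hence has maximal rank.
\end{thm}

\begin{proof}
Let $\B\subseteq\M_t$ be a lower set, viewed inside $\mathcal P(t,m)$, and put $K=k+1$. The map $u\mapsto v=ux_n^{d-e}$ from $\M_e$ to $\M_d$ preserves $<$, and $\sigma(uv^k)=K\sigma(u)$. Therefore
\begin{equation}\label{eq:diagonal}
\ell(\B)\geq|\{a\in\mathcal P(e,m)\ |\ Ka\in\B\}| .
\end{equation}
(This inequality only needs $e\leq d$.) Our hypothesis gives $t=Ke+k(d-e)\geq Ke+km$, so
\begin{equation}\label{eq:room}
t+j\geq K(e+j)\qquad\hbox{for }0\leq j\leq m.
\end{equation}

\begin{cl}\label{coupling}
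For $0\leq j\leq m$ there is a pair of random vectors $a\in\mathcal P(e,j)$ and $b\in\mathcal P(t,j)$, each uniformly distributed, such that $b\geq Ka$ always holds.
\end{cl}

\begin{proof}[Proof of the Claim]
We run two P\'olya urns together. There is nothing to prove for $j=0$, so let $j\geq1$.

Given $a\in\mathcal P(e,j-1)$, put $a_0=0$ and $a_j=e$. For $\alpha\in\{0,\dots,e+j-1\}$ define
$$a'_i=\operatorname{median}(a_{i-1},\ \alpha-i+1,\ a_i),\qquad1\leq i\leq j.$$
The intervals $[a_{i-1}+i-1,\,a_i+i-1]$ partition $\{0,\dots,e+j-1\}$. If $\alpha$ lies in the one with index $i_0$, then $a'$ is obtained by inserting $\alpha-i_0+1$ into $a$ at position $i_0$. Thus $(a,\alpha)\mapsto(a',i_0)$ is a bijection onto $\mathcal P(e,j)\times\{1,\dots,j\}$. In particular, $a'$ is uniform if $a$ and $\alpha$ are uniform and independent. In the same way we define $b'$ from $b\in\mathcal P(t,j-1)$ and $\beta\in\{0,\dots,t+j-1\}$, with $b_0=0$ and $b_j=t$.

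Now let $(a,b)$ be the pair given by induction. Choose $\tau$ uniformly in $[0,1)$, independently of $(a,b)$, and put
$$\alpha=\lfloor(e+j)\tau\rfloor,\qquad\beta=\lfloor(t+j)\tau\rfloor .$$
By \eqref{eq:room} we have $\beta\geq K\alpha$, hence $\beta-i+1\geq K(\alpha-i+1)$ for all $i\geq1$. Moreover $b_i\geq Ka_i$ for $0\leq i\leq j$. The median is monotone in each argument, so $b'\geq Ka'$.
\end{proof}

Apply the Claim with $j=m$. Since $\B$ is a lower set, $b\in\B$ implies $Ka\in\B$. By \eqref{eq:diagonal},
$$\frac{|\B|}{N_t}=\Pr(b\in\B)\leq\Pr(Ka\in\B)\leq\frac{\ell(\B)}{N_e}.$$
Maximal rank follows from Proposition \ref{reduction}.
\end{proof}

\section{The Case of Arbitrarily Many Variables}

Theorem \ref{few} gives nothing when $n>d$. In this section we obtain ranges in which neither $n$ nor $k$ appears. The following is our main result.

\begin{thm}\label{main}
The triple $(k,d,e)$ is admissible, and hence has maximal rank, for all $n\geq2$ and $k\geq2$ in each of the following cases:
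\begin{itemize}
\item[$i)$] $e\leq d/8$;
\item[$ii)$] $e\leq(1-\varepsilon)d$ and $d\geq d_0(\varepsilon)$, where $0<\varepsilon<1$ is arbitrary and $d_0(\varepsilon)$ depends only on $\varepsilon$.
\end{itemize}
\end{thm}

We first set up the estimates that the two parts have in common. Fix $1\leq e\leq d$ and a lower set $\B\subseteq\M_t$, and write
$$z=\ell(\B),\qquad\zeta=z/N_e,\qquad\theta=|\B|/N_t .$$
We want to prove $\theta\leq\zeta$, so we may assume $1\leq z<N_e$. There is then a real number $y$, with $0<y\leq m$, such that $z=\binom{m-y+e}{e}$. For an integer $e'$ with $e<e'\leq t$, to be chosen later, we have and define, respectively,
$$\zeta=\prod_{l=1}^{e}\Big(1-\frac y{m+l}\Big),\qquad\zeta'=\prod_{l=1}^{e'}\Big(1-\frac y{m+l}\Big).$$

Following \cite{BDL}, we use Macaulay's theorem in the form of \cite[Theorem 5.10]{El}: if $J$ is a homogeneous ideal and $\dim(R/J)_j=\binom{\xi}{j}$, with $j\geq1$ and $\xi\geq j-1$ real, then $\dim(R/J)_{j+1}\leq\binom{\xi+1}{j+1}$. By iteration,
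\begin{equation}\label{eq:macaulay}
\dim(R/J)_e\leq z\quad\Longrightarrow\quad\dim(R/J)_{e'}\leq\zeta'N_{e'} .
\end{equation}

Put $H=\sum_{l=1}^e\frac1{m+l}$ and $H'=\sum_{l=e+1}^{e'}\frac1{m+l}$, and let $\eta>0$ be such that $H'\geq\eta H$. Since $yH\geq1-\zeta$, we have
\begin{equation}\label{eq:gain}
\zeta'\leq\zeta\exp(-\eta yH)\leq\frac{\zeta}{1+\eta(1-\zeta)} .
\end{equation}

\begin{lem}\label{estimates}
With this notation the following hold.

$i)$ $\ \theta\,\big(1-(k+1)e'/t\big)\leq\zeta'$.

$ii)$ Let $v\in\M_d$ be such that more than $z$ monomials are $\preceq v$. Let $\varphi$ be the proportion of the $w\in\M_{t-e'}$ that do not satisfy $\sigma(w)\geq k\sigma(v)$. If $\varphi\leq\eta\zeta/(1+\eta)$, then $\theta\leq\zeta$.
\end{lem}

\begin{proof}
Let $X_1,\dots,X_t,Y_1,\dots,Y_m$ be independent and uniform in $[0,1]$, and let $Y_{(1)}<\dots<Y_{(m)}$ be the $Y_j$ in increasing order. For $L\subseteq\{1,\dots,t\}$ define a monomial $w_L$ of degree $|L|$ by
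\begin{equation}\label{eq:model}
\sigma_i(w_L)=|\{l\in L\ |\ X_l<Y_{(i)}\}| .
\end{equation}
All interleavings of these $X_l$ with the $Y_j$ are equally likely, so $w_L$ is uniform in $\M_{|L|}$. Let $w_1$ and $w_2$ correspond to $\{1,\dots,e'\}$ and to its complement. Then $w=w_1w_2$ corresponds to $\{1,\dots,t\}$, and $\Pr(w\in\B)=\theta$.

$i)$ Put $K=k+1$; we may assume $Ke'<t$. Let $J$ be generated by the $u\in\M_e$ with $K\sigma(u)\notin\B$. By \eqref{eq:diagonal} and \eqref{eq:macaulay}, $\Pr(w_1\notin J)\leq\zeta'$.

Arrange the $X_l$ in increasing order and mark the places occupied by $X_1,\dots,X_{e'}$. The marked places form a uniform $e'$-subset of $\{1,\dots,t\}$, independent of $w$. By the ballot theorem \cite{DM}, the probability that, for every $l\geq1$, fewer than $l/K$ of the first $l$ places are marked is $1-Ke'/t$. In that event $K\sigma(w_1)\leq\sigma(w)$. If in addition $w\in\B$, then every $u\in\M_e$ dividing $w_1$ has $K\sigma(u)\in\B$, so $w_1\notin J$. This gives $i)$.

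$ii)$ Let $A$ be the set of the $u\in\M_e$ with $uv^k\notin\B$. Suppose there were monomials $u_1<\dots<u_{z+1}$ in $\M_e\setminus A$. Choose $v_1<\dots<v_{z+1}$, all $\preceq v$. Then $u_iv_i^k\preceq u_iv^k\in\B$, which gives a chain of length $z+1$. Hence $|\M_e\setminus A|\leq z$.

Let $E_1$ be the event that $\sigma(w_1)\geq\sigma(u)$ for some $u\in A$. It occurs whenever $w_1$ lies in the ideal generated by $A$, so $\Pr(E_1)\geq1-\zeta'$ by \eqref{eq:macaulay}. Let $E_2$ be the event that $\sigma(w_2)\geq k\sigma(v)$, which has probability $1-\varphi$. If both occur, then $w\succeq uv^k$ for some $u\in A$, and $w\notin\B$.

Both events are increasing in each of the independent variables $Y_j$ and $-X_l$. By Harris's inequality (see \cite{EPW}), such events are positively correlated. Using \eqref{eq:gain} we obtain
$$1-\theta\geq(1-\zeta')(1-\varphi)\geq\frac{(1-\zeta)(1+\eta)}{1+\eta(1-\zeta)}\cdot\frac{1+\eta(1-\zeta)}{1+\eta}=1-\zeta .$$
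\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $i)$]
We may assume $e\geq1$ and, by Theorem \ref{few}, that $m>d-e\geq7e$. Take $e'=3e$. Since $m\geq e$, we have
$$\frac1{m+l}\leq\frac1{m+e+2l-1}+\frac1{m+e+2l}\qquad(1\leq l\leq e),$$
so we can take $\eta=1$.

Put $p=2e$ and $q_0=\lfloor4n/7\rfloor$. From $n\geq7e+2\geq9$ we get $4e+1\leq q_0\leq m$ and $2q_0\geq n$. In the product
$$\binom{p+q_0}{p}=\prod_{l=1}^e\Big(1+\frac{q_0}{2l-1}\Big)\Big(1+\frac{q_0}{2l}\Big)$$
the $l^{th}$ factor is at least $1+\frac{q_0}l+\frac{q_0^2}{4l^2}\geq1+\frac{2q_0}l\geq1+\frac ml$. Since $q_0\geq5$, the first factor is even at least $4q_0\geq2(1+m)$. As $N_e=\prod_{l=1}^e(1+\frac ml)$, it follows that
\begin{equation}\label{eq:box}
\binom{p+q_0}{p}\geq2N_e .
\end{equation}

Let $q$ be the least integer with $\binom{p+q}p>z$, so that $1\leq q\leq q_0$, and let $v=x_{n-q}^p\,x_n^{d-p}$. There are $\binom{p+q}p$ monomials $\preceq v$. By Lemma \ref{estimates} $ii)$, it remains to show that $\varphi\leq\zeta/2$.

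Put $s=kp$ and $t'=t-e'=kd-2e$. Write each $w\in\M_{t'}$ as a product of variables with non-decreasing indices. The number of those $w$ whose $s^{th}$ factor is $x_{n-j}$ is
$$\pi_j=\binom{s-1+m-j}{s-1}\binom{t'-s+j}{j},$$
and $\sigma(w)\geq k\sigma(v)$ fails exactly when $j<q$. We compare $\pi_j$ with $\lambda_j=\binom{p-1+j}{j}$. For $0\leq j<q_0$,
$$\frac{\pi_{j+1}/\lambda_{j+1}}{\pi_j/\lambda_j}=\frac{(t'-s+j+1)(m-j)}{(p+j)(s-1+m-j)},$$
and this is at least $1$ if and only if
$$(t'-s+1-p)(m-j)\geq(s-1)(p+j).$$
The last inequality holds, because $t'-s-p\geq6ke-4e\geq4ke=2s$, while $m-j\geq3n/7$ and $p+j\leq6n/7$. So $\pi_j/\lambda_j$ is non-decreasing for $0\leq j\leq q_0$. By \eqref{eq:box} and the choice of $q$,
$$\varphi\leq\frac{\sum_{j<q}\pi_j}{\sum_{j\leq q_0}\pi_j}\leq\frac{\sum_{j<q}\lambda_j}{\sum_{j\leq q_0}\lambda_j}=\frac{\binom{p+q-1}{p}}{\binom{p+q_0}{p}}\leq\frac z{2N_e}=\frac\zeta2 .$$
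\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $ii)$]
Here ``$d$ large'' means large in terms of $\varepsilon$ alone. By Theorem \ref{few} and part $i)$ we may assume that $m>\varepsilon d$ and $e>d/8$.

Take $e'=e+\lfloor\varepsilon d/4\rfloor$, so that $e'\leq d$. For $d$ large we have $H\leq d/m$ and $H'\geq\frac{\varepsilon d}{5(m+d)}$, and we can take $\eta=\varepsilon^2/10$. Also, since $t\leq(k+1)d$ and $k\geq2$,
\begin{equation}\label{eq:ballot}
1-\frac{(k+1)e'}t=\frac{k(d-e)-(k+1)(e'-e)}{t}\geq\varepsilon\Big(\frac k{k+1}-\frac14\Big)\geq\frac\varepsilon3 .
\end{equation}
Put $\zeta_0=(\varepsilon/3)^{2/\eta}$. We distinguish two cases.

\medskip
Case 1: $\zeta\leq\zeta_0$.

If $y\leq m/2$, then $\zeta\geq\exp(-2yH)$, and so $\exp(-\eta yH)\leq\zeta^{\eta/2}\leq\varepsilon/3$. If $y>m/2$, then $yH\geq\frac{me}{2(m+e)}\geq\frac14\min\{m,e\}$, and again $\exp(-\eta yH)\leq\varepsilon/3$ for $d$ large. By \eqref{eq:gain} we have $\zeta'\leq\varepsilon\zeta/3$. Lemma \ref{estimates} $i)$ and \eqref{eq:ballot} now give $\theta\leq\zeta$.

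\medskip
Case 2: $\zeta>\zeta_0$.

Fix $\delta$, depending only on $\varepsilon$, such that $0<\delta\leq\varepsilon/4$ and
\begin{equation}\label{eq:delta}
(1-2\delta)(1+\varepsilon/2)^{\varepsilon/2}>1 .
\end{equation}
Put $p=\lfloor(1-\varepsilon/2)d\rfloor$ and $q=m-\lceil\delta m\rceil$. For $d$ large, $q\geq(1-2\delta)m\geq\varepsilon d/2$. Define $v\in\M_d$ by
$$\sigma_i(v)=\max\Big\{0,\ \Big\lfloor\frac{p\,(i-m+q)}q\Big\rfloor\Big\},\qquad1\leq i\leq m.$$

We first count the monomials $\preceq v$. They correspond to the integer sequences $0\leq c_1\leq\dots\leq c_q$ with $c_j\leq pj/q$. A lattice path from $(0,0)$ to $(q,p)$ that stays weakly below the diagonal gives such a sequence, namely the heights of its horizontal steps. Every path becomes one of these after a cyclic permutation of its steps. So the number we want is at least
$$\frac1{p+q}\binom{p+q}p=\frac1{p+q}\prod_{l=1}^p\Big(1+\frac ql\Big).$$
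For $l\leq e$ we have $1+\frac ql\geq(1-2\delta)(1+\frac ml)$. Each of the other $p-e$ factors is at least $1+\frac qd$, which is at least both $\frac{p+q}d$ and $1+\frac\varepsilon2$. Hence the number of monomials $\preceq v$ is at least
$$N_e\cdot\frac1d\,(1-2\delta)^d\,(1+\varepsilon/2)^{\varepsilon d/2-2}.$$
By \eqref{eq:delta}, this is at least $N_e>z$ for $d$ large.

We next bound $\varphi$. Put $t'=t-e'$, so that $t'\geq kd(1-\varepsilon/8)$, and obtain a uniform $w\in\M_{t'}$ as in \eqref{eq:model}. Both $t'$ and $m$ exceed $\varepsilon d$. By the Glivenko--Cantelli theorem, with a probability that tends to $1$ as $d\to\infty$, uniformly in $n$, $k$ and $e$, the empirical distribution functions of the $t'$ variables $X_l$ and of the $m$ variables $Y_j$ are within $\delta/2$ of the identity on $[0,1]$. In that event
$$\sigma_i(w)\geq t'\Big(\frac im-\delta\Big)\qquad\hbox{for all }i.$$
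For $m-q\leq i\leq m$ the right-hand side is at least $kp(i-m+q)/q$. Indeed, both expressions are linear in $i$; the inequality holds at $i=m-q$ because $m-q\geq\delta m$, and at $i=m$ because $(1-\varepsilon/8)(1-\delta)\geq1-\varepsilon/2$. So $\sigma(w)\geq k\sigma(v)$ in that event.

It follows that $\varphi\leq\eta\zeta_0/(1+\eta)$ for $d$ large, and Lemma \ref{estimates} $ii)$ gives $\theta\leq\zeta$.
\end{proof}

\section{Results in all degrees}

If the ideal contains all forms of some degree that lies in the ranges found above, then we know its entire Hilbert function.

\begin{prop}\label{whole}
Let $e<d$, and suppose that $(k,d,j)$ has maximal rank for $0\leq j\leq e$. If $r\geq N_{kd+e}/N_e$ and $g_1,\dots,g_r\in R_d$ are general, then $R/(g_1^k,\dots,g_r^k)$ has the Hilbert series \eqref{eq:froberg} with $D=kd$.
\end{prop}

\begin{proof}
For $j\leq kd+e$ the coefficient of $T^j$ in $(1-T^{kd})^r/(1-T)^n$ is $N_j-rN_{j-kd}$, where $N_i=0$ for $i<0$. The Hilbert function of the quotient in degree $j$ is the larger of this number and $0$. By hypothesis the first non-positive coefficient occurs in a degree at most $kd+e$. The quotient vanishes in that degree, and hence in all higher ones.
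\end{proof}

\begin{thm}\label{nicklasson}
Nicklasson's conjecture holds for the $k^{th}$ powers of $r$ general forms of degree $d$ in $n$ variables in each of the following cases:
\begin{itemize}
\item[$i)$] $d\geq n-1$ and $r\geq\binom{(k+1)d}{n-1}\big/\binom d{n-1}$;
\item[$ii)$] $d$ is arbitrary and $r\geq\binom{(k+1)(n-1)}{n-1}$;
\item[$iii)$] $d\geq d_0(\varepsilon)$ and $r\geq\big(1+\frac k{1-\varepsilon}\big)^{n-1}$, for some $0<\varepsilon<1$.
\end{itemize}
\end{thm}

\begin{proof}
For $i)$, use Theorem \ref{few} and Proposition \ref{whole} with $e=d-m$.

The bound in $i)$ equals $\prod_{j=0}^{m-1}\big(k+1+\frac{kj}{d-j}\big)$. It does not increase with $d$, and for $d=m$ it is the bound in $ii)$. This proves $ii)$ for $d\geq m$. For $d<m$ take $e=0$ and note that $N_{kd}\leq N_{km}=\binom{(k+1)m}m$.

For $iii)$, use Theorem \ref{main} with $e=\lfloor(1-\varepsilon)d\rfloor$, for which
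$$\frac{N_{kd+e}}{N_e}=\prod_{l=1}^m\Big(1+\frac{kd}{e+l}\Big)\leq\Big(1+\frac k{1-\varepsilon}\Big)^m.$$
\end{proof}

\begin{ex}
Take $n=4$, $k=2$ and $d=20$. Theorem \ref{few} applies for $e\leq17$, and in degree $57$ it gives
$$\dim(g_1^2,\dots,g_r^2)_{57}=\min\{1140\,r,\ 34220\}$$
for every $r$. In particular Nicklasson's conjecture holds for all $r\geq31$. In the same degree, the criterion of Remark \ref{known} $ii)$ applies only for $r\geq1171$.
\end{ex}

By specialization the results extend to other shapes of generators, such as determinants or Pfaffians of matrices of forms of degree $d$.

\begin{cor}
Let $\Phi$ be a non-zero form of degree $k$ in $s$ variables. The maximal rank statements of Theorems \ref{few} and \ref{main}, as well as Theorem \ref{nicklasson}, remain true if each $g_i^k$ is replaced by $\Phi(g_{i,1},\dots,g_{i,s})$, where the $g_{i,j}\in R_d$ are general.
\end{cor}

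\begin{proof}
Choose $c\in\CC^s$ with $\Phi(c)=1$. The specialization $g_{i,j}=c_jg_i$ gives $g_i^k$. The upper bound \eqref{eq:expected} holds for any $r$ forms of degree $kd$, so maximal rank follows by semicontinuity. The proof of Proposition \ref{whole} then applies unchanged.
\end{proof}

For smaller $r$ and the remaining degrees, Nicklasson's conjecture is not decided here. The range in Theorem \ref{main} $ii)$ is asymptotically the whole range of our method, since no triple with $e\geq d$ is admissible. For $e>d$ every chain has length at most $N_d<N_e$, and for $e=d$ the lower set $\M_t\setminus\{x_1^t\}$ has no chain of length $N_d$. In particular, Ottaviani's conjecture lies just beyond these arguments.

\end{document}
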